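\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Hardy--Littlewood--P\'olya inequality and Calder\'on couples]{The Hardy--Littlewood--P\'olya inequality in Banach function spaces and Calder\'on couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all Banach function spaces $X$ with the Fatou property for which $(X,L^\infty)$ is a Calder\'on couple. They are exactly the spaces in which the Hardy--Littlewood--P\'olya inequality for convex functions holds, up to a constant, with the norm of $X$ in place of the integral. No symmetry, convexity or order continuity is assumed, and the operators may always be chosen positive and uniformly bounded. We deduce that $(X,L^q)$ is a Calder\'on couple if and only if all its Calder\'on--Lozanovskii spaces are $K$-monotone. Here $X$ is arbitrary for $q=1$ and $q=\infty$, and is $q$-convex or $q$-concave for $1<q<\infty$.
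\end{abstract}
\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B70, 46E30, 46B42}
\footnotetext[2]{\textit{Key words and phrases}: Calder\'on couple, majorization, positive operator, Calder\'on--Lozanovskii space, capacity}

\section{Introduction}

Majorization has two classical descriptions, both due to Hardy, Littlewood and P\'olya \cite{HLP29}: one by convex functions and one by stochastic matrices. In the continuous form given to this theorem by Calder\'on \cite{Ca66}, the following conditions on $0\le f,g\in L^1+L^\infty$ are equivalent: $\int(g-\lambda)_+\le\int(f-\lambda)_+$ for all $\lambda\ge 0$; $\int\Phi(g)\le\int\Phi(f)$ for all convex increasing $\Phi$ with $\Phi(0)=0$; $g=Tf$ for a positive operator $T$ which is a contraction on $L^1$ and on $L^\infty$. The first condition compares the $K$-functionals of $f$ and $g$. Thus $(L^1,L^\infty)$ is a {\it Calder\'on couple}, that is, all its interpolation spaces are $K$-monotone. For such couples the $K$-method yields all interpolation spaces \cite{BK91}, and deciding which couples have this property is one of the basic problems of interpolation theory (see \cite{Sp78}, \cite{Ka93}, \cite{CNS03}).

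Much of the work on this problem concerns couples containing $L^\infty$ or $L^1$. Lorentz and Shimogaki \cite{LS71} treated $(L^p,L^\infty)$. Kalton \cite[Theorems 5.4 and 5.5]{Ka93} settled the case of symmetric spaces: $(X,L^\infty)$ is a Calder\'on couple if and only if a certain sequence space associated with $X$ has the right-shift property, and a dual statement holds for $(X,L^1)$ when $X$ has nontrivial concavity. Outside the symmetric case particular families have been studied. Masty{\l}o and Sinnamon \cite{MS06} considered the down space of $L^\infty$, and Le\'snik \cite{Le15} proved that $(\widetilde{L^p},L^\infty)$ is a Calder\'on couple, where $\widetilde{L^p}$ is defined by means of the nonincreasing majorant. These results were extended in \cite{MS17} to spaces built in the same way from symmetric spaces, and in \cite{SS23} to more general notions of decreasing function.

In the first part of the paper we solve the problem for $(X,L^\infty)$, where $X$ is an arbitrary Banach function space with the Fatou property. We show (Theorem \ref{main}) that this is a Calder\'on couple if and only if there is $C$ such that
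\[
\|(g-\lambda)_+\|_X\le\|(f-\lambda)_+\|_X\ \text{ for all }\lambda\ge0
\quad\Longrightarrow\quad
\|\Phi(g/C)\|_X\le\|\Phi(f)\|_X
\]
for all Orlicz functions $\Phi$. The operators can then be taken positive, with a uniform bound on their norms. The main obstacle is the absence of averaging operators, which in symmetric spaces reduce the question to sequences. We construct them (Theorem \ref{average}) from the capacity $A\mapsto\|\chi_A\|_X$. The construction rests on an alternative: on each range of capacities, either unions of sets have smaller capacity than subadditivity predicts, or the norm of $X$ behaves like an $L^1$ norm.

In the second part we apply this to the couples $(X,L^q)$. Cwikel conjectured that a couple is a Calder\'on couple as soon as its complex interpolation spaces are $K$-monotone, and Masty{\l}o and Ovchinnikov \cite{MO97} disproved this. We show (Theorem \ref{lebesgue}) that the statement is true for $(X,L^1)$ and $(X,L^\infty)$ if one tests all Calder\'on--Lozanovskii spaces. It is also true for $(X,L^q)$ when $X$ is $q$-convex or $q$-concave. For all these couples we remove the positivity assumption from the convexification theorem of Avni and Cwikel \cite{AC12} and prove its converse. We finish with some examples.

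\section{Basic definitions}

Let $(\Omega,\Sigma,\mu)$ be a $\sigma$-finite measure space and let $L^0$ be the space of (classes of) real measurable functions. A {\it Banach function space} is a Banach space $X\subset L^0$ which contains a strictly positive function and in which, with $\|f\|_X=\infty$ for $f\notin X$, the inequality $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$. We always assume the {\it Fatou property}: $0\le f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$. Then $X''=X$ with equal norms, where $X'$ is the K\"othe dual. The $p$-convexification $X^{(p)}$ has the norm $\||f|^p\|_X^{1/p}$. For $q$-convexity and $q$-concavity we refer to \cite[Section 1.d]{LT79}; every space is $1$-convex and $\infty$-concave.

For a couple $(X,Y)$ of Banach function spaces let
\[
K(t,f)=K(t,f;X,Y)=\inf\{\|x\|_X+t\|y\|_Y: f=x+y\},\quad t>0.
\]
We write $g\prec f$ if $f,g\in X+Y$ and $K(t,g)\le K(t,f)$ for all $t>0$. The duality between sums and intersections \cite[Chapter 15]{Ma89} gives $X+Y=(X'\cap Y')'$ and
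\begin{equation}\label{Kdual}
K(t,f)=\sup\Big\{\int|f|h\,d\mu:\ h\ge0,\ \|h\|_{X'}\le1,\ \|h\|_{Y'}\le t\Big\}.
\end{equation}
In particular the norms $K(t,\cdot)$ have the Fatou property and the couple is Gagliardo complete. A space $Z\subset X+Y$ is {\it $K$-monotone} if $g\prec f\in Z$ implies $g\in Z$. The norm of an operator on $(X,Y)$ is the larger of its norms on $X$ and on $Y$. We say that $(X,Y)$ is a {\it Calder\'on couple} if $g\prec f$ implies $g=Tf$ for a bounded operator $T$ on $(X,Y)$. It is a {\it uniform positive Calder\'on couple} if there is $C$ such that for nonnegative $g\prec f$ one can take $T$ positive with $\|T\|\le C$. Multiplication by signs shows that the second property implies the first.

Let $\mathcal U$ be the set of nonzero continuous functions $\varphi:[0,\infty)^2\to[0,\infty)$ which are concave and positively homogeneous. The {\it Calder\'on--Lozanovskii space} $\varphi(X,Y)$ consists of all $f$ with $|f|\le\varphi(|x|,|y|)$ for some $x\in X$, $y\in Y$. We use two known facts (see \cite{Lo78}, \cite{Ov76} and \cite[Chapter 15]{Ma89}).
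\begin{itemize}
\item[(A)] With its usual norm, $\varphi(X,Y)$ is a Banach function space, and $\varphi(X,Y)'=\hat\varphi(X',Y')$ for some $\hat\varphi\in\mathcal U$.
\item[(B)] Every bounded operator on $(X,Y)$ maps $\varphi(X,Y)$ into itself.
\end{itemize}
An {\it Orlicz function} is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The space
\[
X_\Phi=\{f:\Phi(|f|/c)\in X\text{ for some }c>0\}
\]
equals $\varphi(X,L^\infty)$ for $\varphi(s,t)=t\Phi^{-1}(s/t)$.

An operator on $(X,Y)$ will be called {\it elementary} if it is a finite sum of operators $x\mapsto(\int xa\,d\mu)\,b$ with $0\le a\in X'\cap Y'$ and $0\le b\in X\cap Y$. Its transpose is an elementary operator on $(X',Y')$ of the same norm. It is convenient to name two properties of a couple.
\begin{itemize}
\item[(K)] $\varphi(X,Y)$ is $K$-monotone for every $\varphi\in\mathcal U$.
\item[(P)] There is $C$ such that for all nonnegative $g\prec f$ there are elementary operators $T_j$ with $\|T_j\|\le C$ and $\liminf_jT_jf\ge g$ a.e.
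\end{itemize}
By (B), every Calder\'on couple has (K). The following lemma is proved in the Appendix by a standard limit argument.

\begin{lemma}\label{limit}
A couple with property {\rm(P)} is a uniform positive Calder\'on couple.
\end{lemma}

Consider now the couple $(X,L^\infty)$. We have
\begin{equation}\label{KE}
K(t,f)=\inf_{\lambda\ge0}\{\|(|f|-\lambda)_+\|_X+t\lambda\}.
\end{equation}
The function $\lambda\mapsto\|(|f|-\lambda)_+\|_X$ is convex and lower semicontinuous, so it is recovered from $K(\cdot,f)$ by the Legendre transform. Hence $g\prec f$ if and only if
\begin{equation}\label{major}
\|(|g|-\lambda)_+\|_X\le\|(|f|-\lambda)_+\|_X\quad\text{for all }\lambda\ge0 .
\end{equation}
In particular $g\prec f$ implies $\|g\|_X\le\|f\|_X$ and $\|g\|_\infty\le\|f\|_\infty$.

The {\it capacity} of a measurable set is $\nu(A)=\|\chi_A\|_X$ (cf. \cite{CCM05}, \cite{CMS11}). It is countably subadditive and vanishes exactly on null sets. We abbreviate $\nu(\{x>\lambda\})$ to $\nu(x>\lambda)$. By \eqref{KE}, $K(t,\chi_A)=\min\{t,\nu(A)\}$. If $\nu(\supp y)\le s$, then $\|y\|_X\le\|(|y|-\lambda)_+\|_X+s\lambda$, and so
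\begin{equation}\label{Ksupp}
\min\{1,t/s\}\|y\|_X\le K(t,y)\le\min\{\|y\|_X,t\|y\|_\infty\}.
\end{equation}
By a {\it simple} function we mean a nonnegative function in $X$ with finitely many values. Every nonnegative measurable function is an increasing limit of simple functions. For simple $x$ and $t>0$ put
\[
x^*(t)=\max\{\lambda>0:\nu(x\ge\lambda)\ge t\},\qquad x_{[t]}=\min\{x,x^*(t)\},
\]
where $\max\emptyset=0$. We also set $x^*(0)=\|x\|_\infty$ and $x_{[0]}=x$. Note that $x_{[t]}=x$ for all small $t$. For $t>0$ we have $\nu(x>x^*(t))<t$ and
\begin{equation}\label{Ktop}
K(r,x_{[t]})\ge x^*(t)\min\{r,t\},\quad\text{with equality for }r\le t .
\end{equation}

\section{The Hardy, Littlewood, P\'olya theorem in Banach function spaces}

In this section $\|\cdot\|$ is the norm of $X$, and $K$ and $\prec$ refer to $(X,L^\infty)$. We prove the following two theorems.

\begin{theorem}\label{main}
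For a Banach function space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $(X,L^\infty)$ is a Calder\'on couple.
\item[(ii)] $X_\Phi$ is $K$-monotone for every Orlicz function $\Phi$.
\item[(iii)] There is $C$ such that $\|\Phi(g/C)\|\le\|\Phi(f)\|$ for all Orlicz functions $\Phi$ and all $0\le f,g\in X+L^\infty$ satisfying \eqref{major}.
\item[(iv)] $(X,L^\infty)$ is a uniform positive Calder\'on couple.
\item[(v)] $(X,L^\infty)$ has property {\rm(P)}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{average}
Suppose that $X$ satisfies {\rm(ii)}. Then there is $C$ with the following property. If $A_1,\dots,A_N$ are disjoint sets of finite positive capacity with $\nu(A_{k+1})\ge2\nu(A_k)$, then there are probability densities $p_k$ supported in $A_k$ such that
\[
Px=\sum_{k=1}^N\Big(\int xp_k\,d\mu\Big)\chi_{A_k}
\]
satisfies $\|Px\|\le C\|x\|$ for all $x\in X$.
\end{theorem}

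Until the end of the proof of Theorem \ref{average} we assume (ii). The letter $C$ denotes constants depending only on $X$. Our first aim is Proposition \ref{shift}, which plays the role of Kalton's right-shift property. The idea of joining finite families with growing gaps in the next lemma comes from \cite[Theorem 4.2]{Ka93}.

A {\it block} is a quadruple $(u,v,t,s)$, where $0<t\le s$, $u\ne0$ is simple, $0\le v\prec u$, and, in the notation
\[
\tau=\|u\|_\infty,\qquad b=K(s,u),\qquad \beta=b/(2s),
\]
we have $K(t,u)=t\tau$, $\nu(\supp v)\le s$ and $v\ge\beta$ on $\supp v$. Then
\begin{equation}\label{block}
\|v\|\le b\le\|u\|,\qquad t\tau\le b\le s\tau .
\end{equation}
A {\it chain with gaps} $\Gamma_n\ge4$ is a family of blocks $(u_n,v_n,t_n,s_n)$, indexed by consecutive integers, such that
\[
t_{n+1}\ge\Gamma_ns_n,\qquad\tau_{n+1}\le\beta_n/\Gamma_n .
\]
If all gaps equal $\Gamma$, we call it a {\it $\Gamma$-chain}. A subfamily of a $\Gamma$-chain is a $\Gamma$-chain, and so is the family obtained by multiplying all $u_n,v_n$ by one positive constant.

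\begin{lemma}\label{chain}
There are $\Gamma\ge4$ and $M$ such that $\|\max_nv_n\|\le M\|\max_nu_n\|$ for every finite $\Gamma$-chain.
\end{lemma}

\begin{proof}
First consider a chain indexed by the positive integers or by the negative integers, with $\Gamma_n\to\infty$ as $|n|\to\infty$. We claim that
\begin{equation}\label{infchain}
\sup_nu_n\in X\quad\Longrightarrow\quad\sup_nv_n\in X .
\end{equation}
Choose $w_n>0$ with $w_{n+1}/w_n=\max\{1,2b_n/b_{n+1}\}$. Then
\begin{equation}\label{weights}
w_{n+1}b_{n+1}\ge2w_nb_n,\qquad w_{n+1}\tau_{n+1}\le4w_n\beta_n/\Gamma_n\le w_n\tau_n/2 .
\end{equation}
Indeed, the bound for $w_{n+1}\tau_{n+1}$ is clear if $w_{n+1}=w_n$. Otherwise $w_{n+1}\tau_{n+1}=2w_nb_n\tau_{n+1}/b_{n+1}\le2w_nb_n/t_{n+1}$ by \eqref{block}, and $t_{n+1}\ge\Gamma_ns_n$.

Put $f=\sup_nw_nu_n$ and $g=\sup_nw_nv_n$. In the case of positive indices $f$ is bounded, and in the other case $f\le w_{-1}\sup_nu_n\in X$. Fix $r>0$ and split the right side of $K(r,g)\le\sum_nw_nK(r,v_n)$ into three parts. If $m$ is the largest index with $s_m\le r$, then the terms with $s_n\le r$ add up to at most
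\[
\sum_{n\le m}w_nb_n\le2K(s_m,w_mu_m)\le2K(r,f).
\]
If $m$ is the least index with $t_m\ge r$, then the terms with $t_n\ge r$ add up to at most
\[
r\sum_{n\ge m}w_n\tau_n\le2rw_m\tau_m=2K(r,w_mu_m)\le2K(r,f).
\]
At most one term remains, and it does not exceed $K(r,f)$. Thus $g\prec5f$.

Let $\rho=1/w_n$ on $(w_{n+1}\tau_{n+1},w_n\tau_n]$. On the remaining interval let $\rho=1/w_1$ or $\rho=1/w_{-1}$, according to the case. Then $\rho$ is positive and nondecreasing on $(0,\infty)$, so $\Phi(\lambda)=\int_0^\lambda\rho$ is an Orlicz function, and
\[
(\lambda/2)\rho(\lambda/2)\le\Phi(\lambda)\le\lambda\rho(\lambda).
\]
The second inequality gives $\Phi(w_nu_n)\le u_n$, whence $\Phi(f)\in X$. By (ii), $\Phi(g/c)\in X$ for some $c>0$. If $\Gamma_n>8c$, then \eqref{weights} shows that $w_nv_n/(2c)>w_{n+1}\tau_{n+1}$ on $\supp v_n$. Therefore $\Phi(g/c)\ge\Phi(w_nv_n/c)\ge v_n/(2c)$. This holds for all but finitely many $n$, and \eqref{infchain} follows.

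Suppose now that the lemma fails. Let $\Gamma\ge4$, $M>0$ and $\theta>1$. In a chain, at most $2+\log_2\theta$ blocks satisfy both $t_n<\theta$ and $s_n>1/\theta$, and each has $\|v_n\|\le\|u_n\|$. Removing them, we see that there is a finite $\Gamma$-chain with $\|\max u_n\|\le1$ and $\|\max v_n\|>M$ in which either all $t_n\ge\theta$ or all $s_n\le1/\theta$. These requirements become stronger as $\Gamma,M,\theta$ increase, so one of the two alternatives occurs for all $\Gamma,M,\theta$.

In the first alternative $\tau_n\le1/\theta$ by \eqref{block}. In the second we delete the blocks with $b_n\le\sqrt{s_n}$. This lowers $\|\max v_n\|$ by at most $\sum\sqrt{s_n}\le2$, and the remaining blocks have $\beta_n\ge\sqrt\theta/2$. For $j=1,2,\dots$ take such a chain with $\Gamma=j+3$ and $M=4^j+2$, and multiply its functions by $2^{-j}$. If $\theta$ is large enough, it can be attached with gap $j+3$ after the chains already chosen (first alternative) or before them (second alternative). We obtain an infinite chain with gaps tending to infinity, $\|\sup u_n\|\le1$ and $\|\sup v_n\|\ge2^j$ for all $j$. This contradicts \eqref{infchain}.
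\end{proof}

\begin{proposition}\label{shift}
Let $x$ be simple, let $L\ge1$ be an integer, and let $0\le t_1<t_2<\cdots$ with $t_{n+1}\ge2t_n$. If $y_1,\dots,y_N\ge0$ satisfy
\[
y_n\prec x_{[t_n]},\qquad\nu(\supp y_n)\le t_{n+L},
\]
then $\|\max_ny_n\|\le CL\|x\|$.
\end{proposition}

\begin{proof}
Splitting the indices into residue classes modulo $L$, we may assume that $L=1$. Since $\|y_1\|\le\|x\|$, we may assume that $t_1>0$. Rounding up the positive values of $x$ to powers of $2$ increases every $x_{[t]}$ and at most doubles $\|x\|$. So we may also assume that the numbers $\tau_n=x^*(t_n)$ are powers of $2$ or zero. Indices with $\tau_n=0$ have $y_n=0$ and are omitted.

Divide the indices into maximal runs on which $\tau_n$ is constant, and let $n_1<n_2<\cdots$ be the last indices of the runs. For $n=n_j$ let $z_n$ be the maximum of $y_m$ over the $j$-th run, and put
\[
u_n=x_{[t_n]},\qquad s_n=2t_{n+1},\qquad\beta_n=K(s_n,u_n)/(2s_n).
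\]
The union $S$ of the supports of all $y_m$ with $m<n$ has capacity at most $2t_n$, and $z_n\le y_n+\tau_n\chi_S$. Hence $z_n\prec3u_n$ by \eqref{Ktop}, and $\nu(\supp z_n)\le s_n$. By concavity of $K(\cdot,u_n)$ we also have $\beta_n\chi_{\supp z_n}\prec u_n/2$. Therefore $(u_n,v_n,t_n,s_n)$ is a block, where
\[
v_n=z_n/6+\beta_n\chi_{\supp z_n}.
\]
Since $K(s_n,u_n)\ge K(t_{n+1},x_{[t_{n+1}]})=t_{n+1}\tau_{n+1}$, we have $\beta_n\ge\tau_{n+1}/4$. As $\tau_{n_{j+1}}=\tau_{n_j+1}$, for $k\ge1$ we get
\[
\tau_{n_{j+k}}\le2^{1-k}\tau_{n_{j+1}}\le2^{3-k}\beta_{n_j},\qquad t_{n_{j+k}}\ge2^{k-2}s_{n_j}.
\]
Fix $k$ with $2^{k-3}\ge\Gamma$. The blocks with $j$ in one residue class modulo $k$ form a $\Gamma$-chain, so Lemma \ref{chain} gives $\|\max y_n\|\le6kM\|x\|$.
\end{proof}

It follows that $X$ is symmetric with respect to its own capacity.

\begin{corollary}\label{symm}
If $x$ is simple, $y\ge0$ and $\nu(y>\lambda)\le4\nu(x>\lambda)$ for all $\lambda\ge0$, then $\|y\|\le C\|x\|$.
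\end{corollary}

\begin{proof}
For $n\in\mathbb Z$ let $D_n=\{y>x^*(2^{n+1})\}$ and $y_n=x^*(2^n)\chi_{D_n}$. Then $\nu(D_n)\le2^{n+3}$, and $y_n\prec8x_{[2^n]}$ by \eqref{Ktop}. We have $y\le\|x\|_\infty$, while $x^*(t)$ equals $\|x\|_\infty$ for small $t$ and $0$ for large $t$. Hence $y$ is dominated by the maximum of finitely many $y_n$. Apply Proposition \ref{shift} with $L=3$.
\end{proof}

We come to the alternative mentioned in the Introduction. Let $s<r$ be powers of $2$. By subadditivity, the union of $r/s$ sets of capacity at most $s$ has capacity at most $r$. We call the pair $(s,r)$ {\it good} if this is true even for any $2r/s$ such sets.

Fix a power of two $r_0$ and put $r_i=2^ir_0$ for $i>0$. For $i\le0$ let $r_{i-1}$ be the largest power of two $s<r_i$ such that $(s,r_i)$ is good. If there is none, or if $r_i=0$, let $r_{i-1}=0$. Thus $r_i\ge2r_{i-1}$ for all $i$. Between consecutive points of this sequence the norm of $X$ dominates the Choquet integral
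\[
\Lambda(x)=\int_0^\infty\nu(x>\lambda)\,d\lambda .
\]

\begin{lemma}\label{ellone}
Let $i\le0$ and $r_i>0$. If $x$ is simple and $r_{i-1}\le\nu(x>\lambda)\le2r_i$ for $0\le\lambda<\|x\|_\infty$, then $\Lambda(x)\le C\|x\|$, where $C$ depends neither on $i$ nor on $r_0$.
\end{lemma}

\begin{proof}
Let $x\neq0$, $r=r_i$ and $d(\lambda)=\nu(x>\lambda)$. Choose a power of two $s>r_{i-1}$ such that $s\le2d(\lambda)$ for all $\lambda<\|x\|_\infty$. One can take $s=2r_{i-1}$ if $r_{i-1}>0$, and any small $s$ otherwise. Then $s\|x\|_\infty\le2\|x\|$. If $s\ge r$, we get $\Lambda(x)\le2s\|x\|_\infty\le4\|x\|$.

If $s<r$, then $(s,r)$ is not good. So there are $n=2r/s$ sets $B_1,\dots,B_n$ of capacity at most $s$ whose union $U$ has $\nu(U)>r$. We may take them disjoint. Choose $h\ge0$ with $\|h\|_{X'}\le1$ and $\int_Uh\,d\mu\ge r$, and order the sets so that $\int_{B_j}h\,d\mu$ is nonincreasing. For $0\le j\le n$ the set $U_j=B_1\cup\dots\cup B_j$ satisfies
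\[
\nu(U_j)\le js,\qquad\int_{U_j}h\,d\mu\ge jr/n=js/2 .
\]
Let $j(\lambda)=\lfloor d(\lambda)/s\rfloor\le n$ and $z=\int_0^\infty\chi_{U_{j(\lambda)}}\,d\lambda$. Then $\{z>\lambda\}=U_{j(\lambda)}$ has capacity at most $d(\lambda)$, so $\|z\|\le C\|x\|$ by Corollary \ref{symm}. Consequently
\[
\Lambda(x)\le s\|x\|_\infty+\int_0^\infty sj(\lambda)\,d\lambda\le2\|x\|+2\int zh\,d\mu\le C\|x\|.\qedhere
\]
\end{proof}

Good pairs are used through the following observation.

\begin{lemma}\label{trim}
Suppose that the union of any $n$ sets of capacity at most $s$ has capacity at most $r$. Let $m$ be a measure such that $m(U)\le\alpha$ whenever $\nu(U)\le r$. Then there is a set $D$ with $\nu(D)\le r$ such that $m(B\setminus D)\le\alpha/n$ whenever $\nu(B)\le s$.
\end{lemma}

\begin{proof}
Select, for as long as possible, disjoint sets of capacity at most $s$ and measure greater than $\alpha/n$. By the assumptions fewer than $n$ sets can be selected. Let $D$ be their union.
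\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Construct $(r_i)$ starting from $r_0\ge\nu(A_N)$. The sets $I_i=\{k:r_{i-1}<\nu(A_k)\le r_i\}$, $i\le0$, partition $\{1,\dots,N\}$. Below, $i$ runs over the indices with $I_i\ne\emptyset$. The sets $\Omega_i=\bigcup_{k\in I_i}A_k$ are disjoint and $\nu(\Omega_i)\le2r_i\le r_{i+1}$.

We first choose a measure for each $i$. Let $x=\sum_{k\in I_i}a_k\chi_{A_k}$ with $a_k\ge0$. The capacity of a union of some of the sets $A_k$ is at least half the sum of their capacities. So Lemma \ref{ellone} gives
\[
\sum_{k\in I_i}a_k\nu(A_k)\le2\Lambda(x)\le C\|x\| .
\]
Consider the convex set of vectors $\big(\nu(A_k)^{-1}\int_{A_k}h\,d\mu\big)_{k\in I_i}$, where $h\ge0$ and $\|h\|_{X'}\le1$. By the last inequality its support function is at least $1/C$ at every probability vector. By the separation theorem it contains a vector with all coordinates greater than $1/(2C)$. Hence there are $c>0$, depending only on $X$, and a measure $m_i=h_i\,d\mu$ on $\Omega_i$ such that
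\[
\|h_i\|_{X'}\le1,\qquad m_i(A_k)\ge2c\,\nu(A_k)\quad(k\in I_i).
\]
In particular $m_i(B)\le\nu(B)$ for all $B$.

Fix an integer $\kappa\ge1$ with $2^{3-\kappa}\le c$. We claim that, after restricting $m_i$ to the complement of a set of capacity at most $4r_{i-\kappa}$, we have for all $j$
\begin{equation}\label{decay}
m_i(B)\le2^{\kappa+1}2^{j-i}\nu(B)\quad\text{whenever }\nu(B)\le r_j .
\end{equation}
This is already true if $j>i-\kappa$ or $r_j=0$, so let $r_{i-\kappa}>0$. For a power of two $t\le r_{i-\kappa}$ put $\varepsilon(t)=2^{j-i+\kappa}$, where $r_{j-1}<t\le r_j$. By descending induction on $t$ we arrange that
\begin{equation}\label{ind}
m_i(B)\le\varepsilon(t)t\quad\text{whenever }\nu(B)\le t .
\end{equation}
For $t=r_{i-\kappa}$ nothing has to be removed. Let $t<r_{i-\kappa}$. If $t$ is not one of the numbers $r_j$, then $\varepsilon(2t)=\varepsilon(t)$, and we apply Lemma \ref{trim} with $s=t$, $r=2t$, $n=2$, $\alpha=2t\varepsilon(t)$. If $t=r_{j-1}$, then $(t,r_j)$ is good, and we apply it with $s=t$, $r=r_j$, $n=2r_j/t$, $\alpha=\varepsilon(r_j)r_j$; here $\alpha/n=\varepsilon(r_j)t/2=\varepsilon(t)t$. In both cases removing the set $D$ gives \eqref{ind}, and earlier estimates are preserved. The union of all removed sets has capacity at most
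\[
\sum_{t<r_{i-\kappa}}2t+\sum_{j\le i-\kappa}r_j\le4r_{i-\kappa}.
\]
Now \eqref{decay} follows from \eqref{ind} with $t/2<\nu(B)\le t$. Since $4r_{i-\kappa}\le c\,r_{i-1}$, the restricted measure, which we still denote by $m_i=h_i\,d\mu$, satisfies $m_i(A_k)\ge c\,\nu(A_k)$ for $k\in I_i$.

Put $p_k=h_i\chi_{A_k}/m_i(A_k)$ for $k\in I_i$, and write $P=\sum_iP_i$, where $P_i$ collects the terms with $k\in I_i$. For $x\ge0$ we have
\begin{equation}\label{Pi}
\max\{\|P_ix\|,\ r_{i-1}\|P_ix\|_\infty\}\le\frac1c\int x\,dm_i .
\end{equation}
Thus $P_i$ has norm at most $1/c$ on $X$, and it is a contraction on $L^\infty$.

By monotone convergence it suffices to estimate $\|Px\|$ for simple $x$. Let $x_j=x_{[r_{j-1}]}-x_{[r_j]}$. Only finitely many $x_j$ are nonzero, and $x_j=0$ if $r_j=0$. The nontrivial level sets of $x_j$ are the sets $\{x>\lambda\}$ with $x^*(r_j)\le\lambda<x^*(r_{j-1})$, and their capacities lie in $[r_{j-1},r_j]$. For $j<i$ and $r_j>0$, \eqref{decay} and Lemma \ref{ellone} give
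\[
\int x_j\,dm_i=\int_0^\infty m_i(x_j>\lambda)\,d\lambda\le C2^{j-i}\Lambda(x_j)\le C2^{j-i}\|x_j\| .
\]
Using \eqref{Pi}, the inequality $r_{i-1}\ge r_j$ and \eqref{Ksupp}, we obtain
\[
K(t,P_ix_j)\le C2^{j-i}\min\{1,t/r_j\}\|x_j\|\le C2^{j-i}K(t,x_j).
\]
Now $x=x_{[r_{i-1}]}+\sum_{l\ge1}x_{i-l}$. Put $y_{i,0}=P_ix_{[r_{i-1}]}$ and $y_{i,l}=P_ix_{i-l}$ for $l\ge1$. We have shown that, for all $l\ge0$,
\[
y_{i,l}\prec C2^{-l}x_{[r_{i-l-1}]},\qquad\nu(\supp y_{i,l})\le r_{i+1},
\]
and $y_{i,l}=0$ if $r_{i-l}=0$. For fixed $l$ these functions have disjoint supports. Proposition \ref{shift}, with $t_i=r_{i-l-1}$ and $L=l+2$, yields $\|\sum_iy_{i,l}\|\le C(l+2)2^{-l}\|x\|$. Summation over $l$ gives $\|Px\|\le C\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (v)$\Rightarrow$(iv) is Lemma \ref{limit}, (i)$\Rightarrow$(ii) follows from (B), and (iv)$\Rightarrow$(i) and (iii)$\Rightarrow$(ii) are clear.

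To prove (iv)$\Rightarrow$(iii), let $g=Tf$ with $T$ positive and $\|T\|\le C$, and let $\Phi(f)\in X$. The function $\Phi$ is the supremum of countably many functions $\lambda\mapsto a\lambda-b$ with $a,b\ge0$. For each of them $ag-bC\le T(af-b)\le T\Phi(f)$. Hence $\Phi(g/C)\le T\Phi(f)/C$, which gives (iii).

It remains to prove (ii)$\Rightarrow$(v). Suppose first that $g\prec f$ are simple and $f\ne0$. We shall find an elementary $T$ with $\|T\|\le C$ and $Tf\ge g$.

Let $d(\lambda)=\nu(f\ge\lambda)$, $\lambda_0=\infty$ and $\lambda_1=\|f\|_\infty$. Let $\lambda_{k+1}$ be the largest positive value of $f$ with $d(\lambda_{k+1})\ge3d(\lambda_k)$, as long as there is one. We get $\lambda_1>\dots>\lambda_N$. The sets $A_k=\{\lambda_k\le f<\lambda_{k-1}\}$ satisfy
\[
\nu(A_{k+1})\ge d(\lambda_{k+1})-d(\lambda_k)\ge2\nu(A_k).
\]
Put $F_k=\sum_{j\le k}\lambda_j\chi_{A_j}$ and $F=F_N$. Then $F\le f$, and $\nu(f>\lambda)\le3\nu(F>\lambda)$ for all $\lambda\ge0$ by the choice of the levels. Corollary \ref{symm} gives $\|(f-\lambda)_+\|\le C\|(F-\lambda)_+\|$, so $f\prec CF$ by \eqref{KE}. After dividing $g$ by a constant we may assume that $g\prec F$, and it suffices to map $F$ to $g$.

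Let $k_0=0$ and $k_1=1$, and let $k_{n+1}$ be the least $k$ with $\|F_k\|\ge2\|F_{k_n}\|$, as long as there is one. Let $k_R$ be the last of these indices. For $1\le n\le R$ put $\sigma_n=\lambda_{k_n}$, let $\sigma_{R+1}=0$, and define
\[
f_n=F_{k_n}-F_{k_{n-1}},\qquad g_n=g\chi_{\{2\sigma_{n+1}<g\le2\sigma_n\}},\qquad t_n=\nu(A_{k_{n-1}+1}),
\]
where $F_0=0$. Since $g\le\sigma_1$, we have $g=\sum g_n$. Moreover $\|F_{k_n}\|\le2\|f_n\|$, and by \eqref{major} and the minimality of $k_{n+1}$,
\begin{equation}\label{gn}
\|g_n\|\le2\|(g-\sigma_{n+1})_+\|\le2\|(F-\sigma_{n+1})_+\|\le4\|F_{k_n}\|\le8\|f_n\| .
\end{equation}
For $n\le R-3$ it follows that
\[
2\sigma_{n+1}\nu(\supp g_n)\le4\|F_{k_n}\|\le\|F_{k_{n+2}}\|\le2\|f_{n+2}\|\le4\sigma_{n+1}\nu(A_{k_{n+2}}),
\]
and therefore $\nu(\supp g_n)\le t_{n+3}$.

As in \cite[Lemma 2.5]{Ka93}, choose $h_n\ge0$ supported in $\supp f_n$ with $\int f_nh_n\,d\mu=1$ and $\|h_n\|_{X'}\le2/\|f_n\|$, and put
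\[
S_nx=\Big(\int xh_n\,d\mu\Big)g_n,\qquad S=\sum_nS_n .
\]
Then $SF=g$. Since $f_n\ge\sigma_n$ on its support, $\int h_n\,d\mu\le1/\sigma_n$. So $S$ and all $S_n$ have norm at most $2$ on $L^\infty$. By \eqref{gn}, $S_n$ has norm at most $16$ on $X$.

Let $x=\sum a_k\chi_{A_k}$ with $a_k\ge0$. Each $A_k\subset\supp f_n$ has capacity at least $t_n$, so $x\le x^*(t_n)$ on $\supp f_n$. Consequently $S_nx=S_nx_{[t_n]}\prec16x_{[t_n]}$. The functions $S_nx$ are disjoint. Proposition \ref{shift} with $L=3$ for the terms with $n\le R-3$, and the triangle inequality for the last three, give $\|Sx\|\le C\|x\|$. Finally let $P$ be the operator from Theorem \ref{average} for the sets $A_k$. Then $T=SP$ is elementary, $\|T\|\le C$ and $TF=SF=g$.

Now let $g\prec f$ be arbitrary nonnegative functions, $g\neq0$. Take nonzero simple $g^j\uparrow g$ and $f^l\uparrow f$, and fix $j$. There are $0<a\le b$ such that $K(t,g^j)$ is linear for $t\le a$ and constant for $t\ge b$. By Dini's theorem, $2K(t,f^l)\ge K(t,f)\ge K(t,g^j)$ on $[a,b]$ for large $l$. Since $K(t,f^l)$ is nondecreasing and $K(t,f^l)/t$ is nonincreasing, we get $g^j\prec2f^l$. By the first part there is an elementary $T_j$ with $\|T_j\|\le C$ and $T_jf\ge g^j$. This proves (v).
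\end{proof}

\begin{remark}
Condition (ii) was used only to prove Proposition \ref{shift}. Thus the conclusion of that proposition is one more condition equivalent to (i).
\end{remark}

\section{Calder\'on couples}

We now transfer Theorem \ref{main} to other couples. We need the strong form of the fundamental lemma of interpolation theory (\cite{Cw84}, \cite{CJM90}). It provides an absolute constant $\gamma$ such that, in a Gagliardo complete couple $(X,Y)$, every $u\in X\cap Y$ is the sum in $X+Y$ of a series $\sum u_n$ with $u_n\in X\cap Y$ and
\[
\sum_n\min\{\|u_n\|_X,t\|u_n\|_Y\}\le\gamma K(t,u)\quad\text{for all }t>0 .
\]
The next lemma is a standard consequence (cf. the duality theory in \cite{BK91}).

\begin{lemma}\label{transfer}
Let $0\le u\in X\cap Y$, and let $k\prec h$ be nonnegative functions in $X'+Y'$. Then there is $0\le v\prec u$ such that $\int ku\,d\mu\le2\gamma\int hv\,d\mu$.
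\end{lemma}

\begin{proof}
Take $u_n$ as above, omit the zero terms and put $t_n=\|u_n\|_Y/\|u_n\|_X$. By \eqref{Kdual} for the couple $(X',Y')$,
\[
\int k|u_n|\,d\mu\le\|u_n\|_XK(t_n,k)\le\|u_n\|_XK(t_n,h)\le2\int hv_n\,d\mu
\]
for some $v_n\ge0$ with $\|v_n\|_X\le\|u_n\|_X$ and $\|v_n\|_Y\le\|u_n\|_Y$. Since $u\le\sum|u_n|$ a.e., the function $v=\gamma^{-1}\sum v_n$ has the required properties.
\end{proof}

\begin{proposition}\label{stable}
Let $(X,Y)$ be a couple of Banach function spaces and let $1<p<\infty$.
\begin{itemize}
\item[(a)] Each of the properties {\rm(K)} and {\rm(P)} passes from $(X,Y)$ to $(X',Y')$.
\item[(b)] $(X,Y)$ has {\rm(K)} if and only if $(X^{(p)},Y^{(p)})$ has {\rm(K)}.
\item[(c)] Property {\rm(P)} passes from $(X,Y)$ to $(X^{(p)},Y^{(p)})$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix a strictly positive $w\in X\cap Y$ and nonnegative $k\prec h$ in $X'+Y'$.

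Assume (K), and let $h\in W=\varphi(X',Y')$. By (A), $W'$ is $K$-monotone for $(X,Y)$. For $0\le u\in W'$ the number $M=\sup\{\|v\|_{W'}:0\le v\prec u\}$ is finite. Indeed, if $0\le v_j\prec u$ and $\|v_j\|_{W'}\ge4^j$, then $\sum_{j\ge1}2^{-j}v_j\prec u$ does not belong to $W'$. Applying Lemma \ref{transfer} to $\min\{u,jw\}$ and letting $j\to\infty$, we get $\int ku\,d\mu\le2\gamma M\|h\|_W<\infty$. As $u$ was arbitrary, $k\in W''=W$.

Assume (P) with constant $C$. Let $\mathcal O$ be the convex set of functions $z$ such that $0\le z\le Rh$ for some elementary operator $R$ on $(X',Y')$ with $\|R\|\le2\gamma C$. It suffices to show that $k$ lies in the closure of $\mathcal O$ in $L^1(w\,d\mu)$, because then some sequence in $\mathcal O$ converges to $k$ a.e. If it does not, there is $u\in wL^\infty\subset X\cap Y$ with
\[
\int ku\,d\mu>\sup_{z\in\mathcal O}\int zu\,d\mu .
\]
Since $\mathcal O$ is stable under multiplication by characteristic functions, we may replace $u$ by $u_+$. Take $v\prec u$ from Lemma \ref{transfer} and elementary $T_j$ with $\|T_j\|\le C$ and $\liminf T_ju\ge v$. If $T_j'$ is the transpose of $T_j$, Fatou's lemma gives
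\[
\int ku\,d\mu\le2\gamma\liminf_j\int(T_j'h)u\,d\mu\le\sup_{z\in\mathcal O}\int zu\,d\mu,
\]
a contradiction.

(b) We have $K(t,f;X^{(p)},Y^{(p)})^p\approx K(t^p,|f|^p;X,Y)$ with constants depending only on $p$ (see \cite[Section 2]{AC12}). Moreover $\varphi(X,Y)^{(p)}=\psi(X^{(p)},Y^{(p)})$ as sets, where $\psi(s,t)=\varphi(s^p,t^p)^{1/p}$. This correspondence between $\varphi$ and $\psi$ is a bijection of the class of nonzero continuous homogeneous functions which are nondecreasing in each variable. Every such function is equivalent to a member of $\mathcal U$, and (b) follows.

(c) We modify the argument of \cite{AC12} so as to keep positivity. Let $g\prec f$ be nonnegative functions in $X^{(p)}+Y^{(p)}$. By the above equivalence and (P), there are elementary $T_j$ on $(X,Y)$, with norms bounded independently of $f$ and $g$, such that $\liminf T_j(f^p)\ge g^p$. Put
\[
S_jx=\big(T_j(f^p)\big)^{1/p-1}\,T_j(f^{p-1}x),
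\]
with the value $0$ where $T_j(f^p)=0$. H\"older's inequality shows that this is well defined and that $|S_jx|\le(T_j(|x|^p))^{1/p}$. So $S_j$ has norm at most $\|T_j\|^{1/p}$ on $(X^{(p)},Y^{(p)})$. It is a finite sum of positive rank one integral operators dominated by $S_j$, hence it is elementary. Finally $S_jf=(T_j(f^p))^{1/p}$.
\end{proof}

We can now prove the main theorem of this section. Its assumption on $X$ is automatically satisfied when $q=1$ or $q=\infty$.

\begin{theorem}\label{lebesgue}
Let $1\le q\le\infty$ and let $X$ be a Banach function space which is $q$-convex or $q$-concave. The following are equivalent.
\begin{itemize}
\item[(i)] $(X,L^q)$ is a Calder\'on couple.
\item[(ii)] $\varphi(X,L^q)$ is $K$-monotone for every $\varphi\in\mathcal U$.
\item[(iii)] $(X,L^q)$ is a uniform positive Calder\'on couple.
\end{itemize}
\end{theorem}

\begin{proof}
By (B) and Lemma \ref{limit} it suffices to show that (K) implies (P). For $q=\infty$ this is contained in Theorem \ref{main}. For $q=1$, Proposition \ref{stable}(a) shows that $(X',L^\infty)$ has (K). Hence this couple has (P), and so does its dual $(X,L^1)$.

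Let $1<q<\infty$ and let $X$ be $q$-convex. The functional $\||z|^{1/q}\|_X^q$ has the Fatou property and is equivalent to a lattice norm \cite[Section 1.d]{LT79}, hence also to the second K\"othe dual of that norm. Thus $X=Z^{(q)}$, with equivalent norms, for a Banach function space $Z$. Renorming affects neither (K) nor (P). By Proposition \ref{stable}(b) the couple $(Z,L^1)$ has (K), so it has (P) by the previous case. By Proposition \ref{stable}(c), $(X,L^q)$ has (P).

If $X$ is $q$-concave, then $X'$ is $q'$-convex, where $1/q+1/q'=1$. We apply the last case to $(X',L^{q'})$ and use Proposition \ref{stable}(a) twice.
\end{proof}

The assumption of Theorem \ref{lebesgue} is preserved by duality and by convexification. So Proposition \ref{stable} gives the following.

\begin{corollary}\label{three}
Let $X$ and $q$ be as in Theorem \ref{lebesgue} and let $1<p<\infty$. If one of the couples
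\[
(X,L^q),\qquad(X',L^{q'}),\qquad(X^{(p)},L^{pq})
\]
is a Calder\'on couple, then so are the other two.
\end{corollary}

In \cite{AC12} the passage from a couple to its convexification requires that the Calder\'on property be realized by positive operators. For the above couples this assumption is therefore superfluous, and the implication can be reversed. Corollary \ref{three} also reduces $(X,L^1)$, for every symmetric $X$, to \cite[Theorem 5.4]{Ka93}, without the concavity assumption of \cite[Theorem 5.5]{Ka93}.

Condition (iii) of Theorem \ref{main} is often easy to check. The first example includes the spaces $L^p$, and also Lorentz spaces built on a capacity whenever they are Banach function spaces.

\begin{corollary}\label{lorentz}
Let $1\le r<\infty$ and let $X$ be a Banach function space such that $\|f\|_X^r\approx\int_0^\infty\nu(|f|>\lambda)^r\,d\lambda^r$ for $f\in L^0$. Then $(X,L^\infty)$ and $(X',L^1)$ are Calder\'on couples.
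\end{corollary}

\begin{proof}
If $f\ge0$ and $\psi$ is continuous and nondecreasing with $\psi(0)=0$, then $\|\psi(f)\|_X^r\approx\int_0^\infty\nu(f>\lambda)^r\,d\psi(\lambda)^r$. The right side is additive in $\psi^r$. Let $\Phi$ be an Orlicz function with right derivative $\Phi'$. For $j\in\mathbb Z$ let $\lambda_j=\inf\{\lambda:\Phi'(\lambda)\ge2^j\}$ and $\psi_j(\lambda)=2^j(\lambda-\lambda_j)_+$, where $\psi_j=0$ if $\lambda_j=\infty$. Comparing derivatives gives $\sum\psi_j\le2\Phi$. If $2^j\le\Phi'(\lambda)<2^{j+1}$, then $\psi_j(2\lambda)\ge2^j\lambda\ge\Phi(\lambda)/2$. So $\psi=(\sum\psi_j^r)^{1/r}$ satisfies $\Phi(\lambda/2)/2\le\psi(\lambda)\le2\Phi(\lambda)$. For nonnegative $g\prec f$, \eqref{major} now gives
\[
\|\Phi(g/2)\|_X^r\lesssim\sum_j\|\psi_j(g)\|_X^r\le\sum_j\|\psi_j(f)\|_X^r\lesssim\|\Phi(f)\|_X^r .
\]
It remains to apply Theorem \ref{main} and Corollary \ref{three}.
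\end{proof}

For the second example let $\Xi$ be another $\sigma$-finite measure space and let $\mathcal R\subset\Xi\times\Omega$ be measurable. For $f\in L^0(\Omega)$ and a Banach function space $Z$ on $\Xi$ put
\[
\widetilde f(\xi)=\operatorname*{ess\,sup}_{\{\omega:(\xi,\omega)\in\mathcal R\}}|f(\omega)|,\qquad
\widetilde Z=\{f:\widetilde f\in Z\},\qquad\|f\|_{\widetilde Z}=\|\widetilde f\|_Z .
\]

\begin{corollary}\label{majorant}
Suppose that $\widetilde Z$ is a Banach function space. If $(Z,L^\infty)$ is a Calder\'on couple, then so are $(\widetilde Z,L^\infty)$ and $((\widetilde Z)',L^1)$.
\end{corollary}

\begin{proof}
We have $\|\psi(|f|)\|_{\widetilde Z}=\|\psi(\widetilde f)\|_Z$ for every continuous nondecreasing $\psi$ with $\psi(0)=0$. Hence condition (iii) of Theorem \ref{main} passes from $Z$ to $\widetilde Z$. The second assertion follows from Corollary \ref{three}.
\end{proof}

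For $\Xi=\Omega=\mathbb R_+$, $\mathcal R=\{\xi\le\omega\}$ and $Z=L^p$ we recover the Calder\'on couples of \cite{Le15} and \cite{MS06}, though not the sharp constants of \cite{MS06} and \cite{MS17}. But $Z$ need not be symmetric, and the sections of $\mathcal R$ need not be nested. One may take the coordinatewise order on $\mathbb R_+^d$, or the cones in the upper half-space which define tent spaces.

\begin{remark}
Corollary \ref{symm} gives a simple necessary condition. For instance, let $\mu$ be nonatomic and $1\le p(\cdot)<\infty$. Then $(L^{p(\cdot)},L^\infty)$ is a Calder\'on couple only if $p(\cdot)$ is constant a.e. Otherwise there are $p_1<p_2<p_3$ for which $\{p\le p_1\}$ and $\{p_2\le p\le p_3\}$ have positive measure. For all large $k$ choose disjoint sets $A_k$ in the first and $B_k$ in the second so that $\int_{A_k}4^{kp}\,d\mu=\int_{B_k}4^{kp}\,d\mu=1$. Then $\nu(A_k)=\nu(B_k)=4^{-k}$ for the Luxemburg norm. The sums $y=\sum4^k\chi_{A_k}$ and $x=\sum4^k\chi_{B_k}$ of $N$ terms satisfy the assumption of Corollary \ref{symm}, while $\|y\|\ge N^{1/p_1}$ and $\|x\|\le N^{1/p_2}$.
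\end{remark}

Our argument depends on the fact that for $(X,L^\infty)$ the $K$-functional is computed by truncation. It leaves the following question open.

\begin{problem}
Does Theorem \ref{lebesgue} hold for $1<q<\infty$ without the convexity or concavity assumption? More generally, is every couple of Banach function spaces with property (K) a Calder\'on couple?
\end{problem}

\section{Appendix}

We prove Lemma \ref{limit}. The use of a Banach limit follows the proof of Calder\'on's theorem in \cite[Chapter 3]{BS88} (cf. \cite{Le15}). In our setting the limit may have a singular part, which has to be discarded.

Let $g\prec f$ be nonnegative, let $T_j$ be given by (P), and let $\eta$ be a Banach limit. Put $V=X'\cap Y'$. For $x\in X+Y$ the formula
\[
\ell_x(u)=\eta\Big(\Big(\int(T_jx)u\,d\mu\Big)_{j}\Big),\qquad u\in V,
\]
defines $\ell_x\in V^*$, and $x\mapsto\ell_x$ is linear and positive. The integral functionals form a band in $V^*$, which is identified with $V'=X+Y$ (see \cite[Chapters VI and X]{KA82}). Let $Q$ be the projection onto this band and put $T_0x=Q\ell_x$. Then $T_0$ is a positive operator on $X+Y$. For $0\le x\in X$ and $0\le u\in V$,
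\[
\int(T_0x)u\,d\mu\le\ell_x(u)\le C\|x\|_X\|u\|_{X'} .
\]
Every nonnegative function in $X'$ is an increasing limit of functions in $V$, so $\|T_0x\|_X\le C\|x\|_X$. The same holds for $Y$. By Fatou's lemma $\ell_f(u)\ge\int gu\,d\mu$ for $u\ge0$, whence $T_0f\ge Qg=g$. The operator $Tx=(g/T_0f)\,T_0x$, with $0/0=0$, is positive, has norm at most $C$ and maps $f$ to $g$. \qed

\begin{thebibliography}{CCM05}

\bibitem[AC12]{AC12} E. Avni and M. Cwikel, {\it Calder\'on couples of $p$-convexified Banach lattices}, arXiv:1107.3238.

\bibitem[BS88]{BS88} C. Bennett and R. Sharpley, {\it Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem[BK91]{BK91} Yu. A. Brudnyi and N. Ya. Krugljak, {\it Interpolation Functors and Interpolation Spaces I}, North-Holland, Amsterdam, 1991.

\bibitem[Ca66]{Ca66} A. P. Calder\'on, {\it Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. 26 (1966), 273--299.

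\bibitem[CCM05]{CCM05} J. Cerd\`a, H. Coll and J. Mart\'{\i}n, {\it Entropy function spaces and interpolation}, J. Math. Anal. Appl. 304 (2005), 269--295.

\bibitem[CMS11]{CMS11} J. Cerd\`a, J. Mart\'{\i}n and P. Silvestre, {\it Capacitary function spaces}, Collect. Math. 62 (2011), 95--118.

\bibitem[Cw84]{Cw84} M. Cwikel, {\it $K$-divisibility of the $K$-functional and Calder\'on couples}, Ark. Mat. 22 (1984), 39--62.

\bibitem[CJM90]{CJM90} M. Cwikel, B. Jawerth and M. Milman, {\it On the fundamental lemma of interpolation theory}, J. Approx. Theory 60 (1990), 70--82.

\bibitem[CNS03]{CNS03} M. Cwikel, P. G. Nilsson and G. Schechtman, {\it Interpolation of weighted Banach lattices. A characterization of relatively decomposable Banach lattices}, Mem. Amer. Math. Soc. 165 (2003), no. 787.

\bibitem[HLP29]{HLP29} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Some simple inequalities satisfied by convex functions}, Messenger Math. 58 (1929), 145--152.

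\bibitem[Ka93]{Ka93} N. J. Kalton, {\it Calder\'on couples of rearrangement invariant spaces}, Studia Math. 106 (1993), 233--277; arXiv:math/9209217.

\bibitem[KA82]{KA82} L. V. Kantorovich and G. P. Akilov, {\it Functional Analysis}, 2nd ed., Pergamon Press, Oxford, 1982.

\bibitem[Le15]{Le15} K. Le\'snik, {\it Monotone substochastic operators and a new Calder\'on couple}, Studia Math. 227 (2015), 21--39; arXiv:1502.04882.

\bibitem[LT79]{LT79} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II}, Springer, Berlin, 1979.

\bibitem[LS71]{LS71} G. G. Lorentz and T. Shimogaki, {\it Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. 159 (1971), 207--221.

\bibitem[Lo78]{Lo78} G. Ya. Lozanovskii, {\it Transformations of ideal Banach spaces by means of concave functions}, in: Qualitative and Approximate Methods for the Investigation of Operator Equations, Yaroslavl, 1978, 122--148 (in Russian).

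\bibitem[Ma89]{Ma89} L. Maligranda, {\it Orlicz Spaces and Interpolation}, Seminars in Mathematics 5, University of Campinas, 1989.

\bibitem[MO97]{MO97} M. Masty{\l}o and V. I. Ovchinnikov, {\it On the relation between complex and real methods of interpolation}, Studia Math. 125 (1997), 201--218.

\bibitem[MS06]{MS06} M. Masty{\l}o and G. Sinnamon, {\it A Calder\'on couple of down spaces}, J. Funct. Anal. 240 (2006), 192--225.

\bibitem[MS17]{MS17} M. Masty{\l}o and G. Sinnamon, {\it Calder\'on--Mityagin couples of Banach spaces related to decreasing functions}, J. Funct. Anal. 272 (2017), 4460--4482.

\bibitem[Ov76]{Ov76} V. I. Ovchinnikov, {\it Interpolation theorems resulting from an inequality of Grothendieck}, Funktsional. Anal. i Prilozhen. 10 (1976), no. 4, 45--54 (in Russian).

\bibitem[SS23]{SS23} A. Santacruz Hidalgo and G. Sinnamon, {\it Core decreasing functions}, arXiv:2307.13752.

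\bibitem[Sp78]{Sp78} G. Sparr, {\it Interpolation of weighted $L_p$-spaces}, Studia Math. 62 (1978), 229--271.

\end{thebibliography}
\end{document}
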